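\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Lieb's inequality for the $q$-permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bapat and Lal conjectured that, for $0\le q\le 1$, the $q$-permanent of a positive semidefinite matrix is at least the part of its defining sum which is taken over the stabilizer of any given subset. We show that this conjecture is false for every $0<q<1$, and we determine all subsets for which it is true. Up to complement, these are the initial segments, the subset $\{1,n\}$, and the subset $\{1,3\}$ when $n=4$.
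\end{abstract}

\maketitle

\section{Introduction}

Lieb \cite{Li} proved that a positive semidefinite Hermitian matrix $A=(a_{ij})$ of order $n$ satisfies
$$
\per A\ \ge\ \per A[S]\,\per A[T]
$$
for every subset $S$ of $[n]=\{1,\ldots,n\}$. Here $T$ is the complement of $S$, and $A[S]$, $A[T]$ are the principal submatrices. The right-hand side is the part of the permanent which comes from the stabilizer of $S$ in the symmetric group $\mf S_n$. This inequality extends the permanental Hadamard inequality of Marcus \cite{Ma}, and it is one of the basic tools for permanents of positive semidefinite matrices.

The $q$-permanent is the deformation
$$
\per_q A=\sum_{\si\in\mf S_n}q^{\ell(\si)}\prod_{i=1}^n a_{i\si(i)},
$$
where $\ell(\si)$ is the number of inversions of $\si$. Bo\.zejko and Speicher \cite{BS} showed that $\si\mapsto q^{\ell(\si)}$ is a positive semidefinite function for $-1\le q\le1$ (see also \cite{Za}). Inequalities for $\per_q$ were then studied by Bapat \cite{Ba1} and by Bapat and Lal \cite{BL}. The latter proposed the following analogue of Lieb's inequality (cf. the surveys \cite{Ba2,Fo}): for all positive semidefinite $A$, all $S\subseteq[n]$ and all $0\le q\le 1$,
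\begin{equation}\label{eq:BL}
\per_q A\ \ge\ \sum_{\si(S)=S}q^{\ell(\si)}\prod_{i=1}^n a_{i\si(i)}.
\end{equation}
Lal \cite{La} established \eqref{eq:BL} for the initial segments $S=\{1,\ldots,p\}$. At $q=1$ every subset can be moved to an initial segment by renumbering the rows and columns. No such reduction is available for $q<1$, because $\ell$ is not a class function.

The purpose of this paper is to settle the conjecture of Bapat and Lal. We prove that \eqref{eq:BL} holds for all $A$ and all $0\le q\le1$ if and only if $S$ or its complement is an initial segment, or $\{1,n\}$, or $\{1,3\}$ with $n=4$ (see Theorem~\ref{thm:class}). We also prove that the conjecture cannot be saved by restricting the parameter: for every $0<q<1$ it fails for a real symmetric positive definite matrix of order $7$, with $S=\{4\}$ (see Theorem~\ref{thm:allq}). For $S=\{2\}$ we find the exact range of $q$ in which \eqref{eq:BL} holds (see Theorem~\ref{thm:two}). The smallest counterexamples have order $4$, and one with integer entries is given in Example~\ref{ex:four}.

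We now describe the arguments. The $q$-permanents of all orders are squared norms in a single graded algebra, the $q$-Fock space of \cite{BS}. The two infinite families of subsets are handled there by splitting permutations along cosets of Young subgroups. The exceptional subset $\{1,3\}$ needs a separate estimate.

For the negative results we let the entries between $S$ and $T$ be small. The difference of the two sides of \eqref{eq:BL} is then governed by a quadratic form in these entries. When $A[S]$ and $A[T]$ have rank one, this form has a large kernel at $q=1$, and its derivative in $q$ already excludes every subset outside our list. Small values of $q$ require a different degeneration. We use two nearly orthogonal groups of nearly parallel vectors, with inner products of order $\delta$ between the groups. They are arranged so that, on a certain plane, the form has diagonal entries $O(\delta^4)$ and an off-diagonal entry of exact order $\delta^3$.

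The paper is organized as follows. Section~\ref{sec:fock} contains the reduction to a quadratic form and a review of the $q$-Fock space. In Section~\ref{sec:true} we prove \eqref{eq:BL} for the subsets in our list, and in Section~\ref{sec:class} we show that there are no others. Section~\ref{sec:q} treats the dependence on $q$ for one-element subsets.

\section{The $q$-permanent and the $q$-Fock space}\label{sec:fock}

\subsection{The difference $\Delta$}
Throughout the paper $0\le q\le1$, and we write
$$
[m]_q=1+q+\cdots+q^{m-1},\qquad [m]_q!=[1]_q[2]_q\cdots[m]_q.
$$
Fix $S\subseteq[n]$ and let $T=[n]\setminus S$. A permutation which sends exactly $k$ elements of $S$ into $T$ also sends exactly $k$ elements of $T$ into $S$. Denote by $\Delta_k(A)$ the part of $\per_qA$ which comes from these permutations, and set
$$
\Delta(A)=\sum_{k\ge1}\Delta_k(A).
$$
These numbers are real for Hermitian $A$, since $\ell(\si^{-1})=\ell(\si)$. The inequality \eqref{eq:BL} reads $\Delta(A)\ge0$, and it is unchanged when $S$ and $T$ are interchanged.

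\begin{definition}
The subset $S$ is \emph{$q$-admissible} if $\Delta(A)\ge0$ for every positive semidefinite Hermitian matrix $A$ of order $n$. It is \emph{admissible} if it is $q$-admissible for all $0\le q\le1$.
\end{definition}

\begin{lemma}\label{lem:linear}
Let $A$ be a real symmetric matrix such that $A[S]$ and $A[T]$ are positive semidefinite and $\Delta_1(A)<0$. Then $\Delta(A')<0$ for some real symmetric positive definite matrix $A'$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ so small that $\Delta_1(A+\eta I)<0$. Let $A'$ be obtained from $A+\eta I$ by multiplying all entries between $S$ and $T$ by $\ee$. Then
$$
\Delta(A')=\sum_{k\ge1}\ee^{2k}\Delta_k(A+\eta I).
$$
For small $\ee>0$ this is negative and $A'$ is positive definite.
\end{proof}

\subsection{The $q$-Fock space}
Let $V$ be a finite-dimensional Hilbert space, with inner product conjugate linear in the first variable and norm $|\cdot|$. We write the product in the tensor algebra $\mathcal F=\bigoplus_{n\ge0}V^{\otimes n}$ by juxtaposition. Define a Hermitian form on $\mathcal F$ by making different degrees orthogonal and setting
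$$
\ip{x_1\cdots x_n}{y_1\cdots y_n}=\sum_{\si\in\mf S_n}q^{\ell(\si)}\prod_{i=1}^n\ip{x_i}{y_{\si(i)}}.
$$

\begin{proposition}\cite{BS}\label{prop:BS}
This form on $\mathcal F$ is positive semidefinite.
\end{proposition}

Denote the associated seminorm by $\|\cdot\|$. Every positive semidefinite matrix $A$ is the Gram matrix of some vectors $x_1,\ldots,x_n$, and then $\per_qA=\|x_1\cdots x_n\|^2$.

\subsection{Annihilation operators}
For $x\in V$ define operators $l_x$ and $r_x$ on $\mathcal F$ by
\begin{align*}
l_x(y_1\cdots y_m)&=\sum_{j=1}^m q^{j-1}\ip{x}{y_j}\,y_1\cdots\widehat{y_j}\cdots y_m,\\
r_x(y_1\cdots y_m)&=\sum_{j=1}^m q^{m-j}\ip{x}{y_j}\,y_1\cdots\widehat{y_j}\cdots y_m.
\end{align*}
The following properties are standard (cf. \cite{BS}).

\begin{lemma}\label{lem:fock}
The following holds for $x,y\in V$, $\xi\in V^{\otimes m}$ and $\eta\in\mathcal F$:
\begin{enumerate}
\item $\ip{x\xi}{\eta}=\ip{\xi}{l_x\eta}$ and $\ip{\xi x}{\eta}=\ip{\xi}{r_x\eta}$.
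\item $l_x(y\xi)=\ip{x}{y}\xi+q\,y\,l_x\xi$ and $l_x(\xi y)=(l_x\xi)y+q^m\ip{x}{y}\xi$.
\item $\|x\xi\|^2=|x|^2\|\xi\|^2+q\|l_x\xi\|^2$ and $\|\xi x\|^2=|x|^2\|\xi\|^2+q\|r_x\xi\|^2$.
\item $\|l_x\xi\|^2\le[m]_q\,|x|^2\|\xi\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by sorting the permutations according to the image of the first, respectively the last, index. Part (2) is immediate from the definition. The first identity in (3) follows from (1) and (2), and the second is its mirror image.

Part (4) is trivial for $m=0$. Assume it in degree $m-1$ and put $\zeta=l_x\xi$. By (3),
$$
\|x\zeta\|^2\le(1+q[m-1]_q)|x|^2\|\zeta\|^2=[m]_q|x|^2\|\zeta\|^2.
$$
Since $\|\zeta\|^2=\ip{x\zeta}{\xi}\le\|x\zeta\|\,\|\xi\|$, we obtain (4) in degree $m$.
\end{proof}

\section{Admissible subsets}\label{sec:true}

\subsection{Initial segments}
The next result is due to Lal \cite{La}, and to Lieb \cite{Li} for $q=1$. We include a proof, which follows Lieb's argument.

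\begin{proposition}\label{prop:Lal}
The subset $S=\{1,\ldots,p\}$ is admissible for $0\le p\le n$.
\end{proposition}

\begin{proof}
Let $A$ be the Gram matrix of $x_1,\ldots,x_n$. For $I\subseteq[n]$ let $x_I$ be the product of the $x_i$ with $i\in I$, in increasing order. For $k$-element subsets $I\subseteq S$ and $J\subseteq T$, set
\begin{align*}
d(I)&=\#\{(a,b)\in I\times(S\setminus I)\mid a<b\},\\
d(J)&=\#\{(a,b)\in (T\setminus J)\times J\mid a<b\},
\end{align*}
and let $c(I,J)=q^{d(I)+d(J)}\ip{x_J}{x_I}$.

A permutation which occurs in $\Delta_k$ is given by $k$-element subsets $I,I'\subseteq S$ and $J,J'\subseteq T$, together with four bijections
$$
S\setminus I\to S\setminus I',\qquad I\to J',\qquad J\to I',\qquad T\setminus J\to T\setminus J'.
$$
Its length is $k^2+d(I)+d(I')+d(J)+d(J')$ plus the numbers of inversions of the four bijections. Hence
$$
\Delta_k(A)=q^{k^2}\sum_{I,I',J,J'}\overline{c(I,J')}\,c(I',J)\,
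\ip{x_{S\setminus I}}{x_{S\setminus I'}}\,\overline{\ip{x_{T\setminus J'}}{x_{T\setminus J}}}.
$$
By Proposition~\ref{prop:BS}, the sum is a value of the Hermitian form of a Kronecker product of two positive semidefinite matrices. Thus $\Delta_k(A)\ge0$ for all $k$.
\end{proof}

\subsection{The subset $\{1,n\}$}

\begin{proposition}\label{prop:ends}
The subset $S=\{1,n\}$ is admissible for $n\ge3$.
\end{proposition}

\begin{proof}
Write $\per_qA=\|x\xi z\|^2$, where $x,z\in V$ and $\xi$ is a product of $m=n-2$ vectors. Interchanging the values $1$ and $n$ in a permutation which fixes both adds $2m+1$ inversions. Therefore
$$
\Delta_0(A)=\big(|x|^2|z|^2+q^{2m+1}|\ip{x}{z}|^2\big)\|\xi\|^2.
$$
By Lemma~\ref{lem:fock} we have
$$
\|x\xi z\|^2=|x|^2\|\xi z\|^2+q\,\big\|(l_x\xi)z+q^m\ip{x}{z}\xi\big\|^2.
$$
Expanding by the same lemma and subtracting $\Delta_0(A)$, we find
$$
\Delta(A)=q|x|^2\|r_z\xi\|^2+q|z|^2\|l_x\xi\|^2
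+2q^{m+1}\re\big(\ip{x}{z}\ip{l_x\xi}{r_z\xi}\big)+q^2\|r_zl_x\xi\|^2.
$$
Since $q^m|\ip{x}{z}|\le|x|\,|z|$, the third term is at most the sum of the first two in absolute value.
\end{proof}

\subsection{An exceptional subset}

\begin{proposition}\label{prop:13}
The subset $S=\{1,3\}$ is admissible for $n=4$.
\end{proposition}

\begin{proof}
If a diagonal entry of $A$ vanishes, then so does its row, and $\Delta(A)=0$. Replacing $A$ by $GAG^*$ with $G$ diagonal multiplies $\Delta(A)$ by $|\det G|^2$. So we may assume that $A$ has unit diagonal and that $a_{13}$ and $a_{24}$ are real. From now on we use only that $A$ is Hermitian with all entries of modulus at most $1$.

The function $\Delta$ is affine in each of $a_{13},a_{24}\in[-1,1]$, so it suffices to treat the values $\pm1$. Taking $G=\operatorname{diag}(1,1,\pm1,\pm1)$, we are reduced to $a_{13}=a_{24}=1$. Put $x=a_{12}$, $y=a_{32}$, $z=a_{34}$ and $w=a_{14}$. Listing the permutations shows that $\Delta_1$ is the Hermitian form in $(x,y,z,w)$ with matrix
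$$
\begin{pmatrix}
q&q^2&q^3&q^4\\ q^2&q&q^2&q^5\\ q^3&q^2&q&q^4\\ q^4&q^5&q^4&q^5
\end{pmatrix},
$$
and that
\begin{equation}\label{eq:D2}
\Delta_2=q^2|P|^2-q^4(1-q^2)|yw|^2,\qquad\text{where } P=xz+qyw.
\end{equation}
Set
$$
u=\frac{x+z}2,\qquad d=\frac{x-z}2,\qquad u_0=-\frac{q(y+q^2w)}{1+q^2},\qquad h=u-u_0.
$$
Completing the square gives
\begin{equation}\label{eq:D1}
\Delta_1=2q(1+q^2)|h|^2+2q(1-q^2)|d|^2+\frac{q(1-q^2)}{1+q^2}\,F,
\end{equation}
where
\begin{equation}\label{eq:F}
F=(1-q^4)|y|^2+q^4|y-w|^2=q^2|y-q^2w|^2+(1-q^2)(|y|^2+q^4|w|^2).
\end{equation}

Suppose first that $q^2\le\frac12$, so that $1-q^2\ge q^3$. By \eqref{eq:D1} and \eqref{eq:F},
$$
\Delta_1\ge q(1-q^2)^2|y|^2\ge q^4(1-q^2)|yw|^2,
$$
and $\Delta\ge0$ follows from \eqref{eq:D2}.

Now suppose that $q^2\ge\frac12$. Since $xz=u_0^2+h(u+u_0)-d^2$, we have
$$
\Big(q+\frac{4q^4}{(1+q^2)^2}\Big)yw=P-h(u+u_0)+d^2-\frac{q^2(y-q^2w)^2}{(1+q^2)^2}.
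$$
Put
$$
\mu=q|yw|,\qquad E=|P|+2|h|,\qquad D=|d|^2+\frac{F}{(1+q^2)^2}.
$$
As $|u|,|u_0|\le1$, the last identity and \eqref{eq:F} give $\mu\le E+D$. It follows that $\mu^2\le E^2+2D$. Indeed, this is clear if $\mu\le E$, and otherwise $\mu^2-E^2\le2(\mu-E)$ because $\mu\le1$. Using $2\ge1+q^2\ge2q$ in \eqref{eq:D1}, we get $\Delta_1\ge4q^2|h|^2+2q^2(1-q^2)D$. Moreover $|P|^2+4|h|^2\ge\frac12E^2\ge(1-q^2)E^2$. Together with \eqref{eq:D2} this yields
$$
\Delta\ge q^2(1-q^2)(E^2+2D-\mu^2)\ge0.\qedhere
$$
\end{proof}

\section{Classification of the admissible subsets}\label{sec:class}

\subsection{The derivative at $q=1$}
Assume that $S$ and $T$ are nonempty, and put $s=|S|$ and $t=|T|$. For a real matrix $Y=(y_{ia})_{i\in S,\,a\in T}$, let $A_Y$ be the symmetric matrix whose $S\times T$ block is $Y$ and whose blocks $A_Y[S]$ and $A_Y[T]$ have all entries equal to $1$. For $i,j\in S$ and $a,b\in T$, let $\mathcal E(i,a,j,b)$ be the set of permutations $\si$ with
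$$
\si(i)=a,\qquad \si(b)=j,\qquad \si(S\setminus i)=S\setminus j,\qquad \si(T\setminus b)=T\setminus a.
$$
It has $(s-1)!(t-1)!$ elements, and
\begin{equation}\label{eq:AY}
\Delta_1(A_Y)=\sum_{i,a,j,b}y_{ia}y_{jb}\sum_{\si\in\mathcal E(i,a,j,b)}q^{\ell(\si)}.
\end{equation}

For disjoint $X,X'\subseteq[n]$ set $\omega(X,X')=\sum_{c\in X,\,c'\in X'}\sgn(c-c')$. Define
\begin{equation}\label{eq:Xi}
\begin{split}
\Xi(i,a,j,b)={}&\omega(i,b)\,\omega(a,j)
+\frac{\omega(S\setminus i,T\setminus b)\,\omega(S\setminus j,T\setminus a)}{(s-1)(t-1)}\\
&+\frac{\omega(i,S\setminus i)\,\omega(a,S\setminus j)+\omega(b,S\setminus i)\,\omega(j,S\setminus j)}{s-1}\\
&+\frac{\omega(i,T\setminus b)\,\omega(a,T\setminus a)+\omega(b,T\setminus b)\,\omega(j,T\setminus a)}{t-1},
\end{split}
\end{equation}
where a fraction with denominator zero is omitted, and set
$$
\Theta(Y)=\sum_{i,a,j,b}\Xi(i,a,j,b)\,y_{ia}y_{jb}.
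$$

\begin{lemma}\label{lem:derivative}
Suppose that the entries of $Y$ sum to zero and that $\Theta(Y)<0$. Then there exists $q_0<1$ such that $\Delta_1(A_Y)<0$ for $q_0<q<1$.
\end{lemma}

\begin{proof}
We have
$$
\binom n2-2\ell(\si)=\sum_{c<c'}\sgn(c-c')\sgn(\si(c)-\si(c')).
$$
We compute the mean of the right-hand side over $\mathcal E(i,a,j,b)$. A uniformly random element of this set restricts to independent uniformly random bijections on the four parts $\{i\}$, $\{b\}$, $S\setminus i$ and $T\setminus b$. A pair within one part contributes $0$ on average. The pairs between two different nonempty parts $X$ and $X'$ contribute
$$
\frac{\omega(X,X')\,\omega(\si(X),\si(X'))}{|X|\,|X'|}.
$$
Summing over the six pairs of parts, we see that the mean is $\Xi(i,a,j,b)$.

Since the entries of $Y$ sum to zero, \eqref{eq:AY} vanishes at $q=1$. Its derivative there is $-\frac12(s-1)!(t-1)!\,\Theta(Y)$, which is positive.
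\end{proof}

\subsection{The classification}
By a \emph{run} we mean a maximal interval of $[n]$ which is contained in $S$ or in $T$.

\begin{theorem}\label{thm:class}
A subset $S\subseteq[n]$ is admissible if and only if $S$ or its complement is one of the following:
\begin{enumerate}
\item $\{1,\ldots,p\}$, where $0\le p\le n$;
\item $\{1,n\}$;
\item $\{1,3\}$, where $n=4$.
\end{enumerate}
For every other subset there exists $q_0<1$ such that, for each $q_0<q<1$, the inequality \eqref{eq:BL} fails for some real symmetric positive definite matrix.
\end{theorem}

\begin{proof}
The subsets listed are admissible by Propositions~\ref{prop:Lal}, \ref{prop:ends} and \ref{prop:13}. Let $S$ be any other subset, so that there are at least three runs. By Lemmas~\ref{lem:linear} and \ref{lem:derivative}, it suffices to find $Y$ with entry sum zero and $\Theta(Y)<0$.

Suppose first that there are exactly three runs. We may assume that $T$ is the middle one. Then $s\ge3$, because $S\ne\{1,n\}$. For $i\in S$, put $\ee_i=-1$ or $\ee_i=1$ according as $i$ lies to the left or to the right of $T$, and put $\rho_i=\omega(i,S\setminus i)$. The vector $\ee$ takes exactly two values, whereas $\rho$ takes $s\ge3$ distinct values. Hence $\ee$, $\rho$ and the constant vector $1$ are linearly independent, and there is $u\in\R^S$ with
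$$
\sum_iu_i=0,\qquad \sum_iu_i\ee_i=1,\qquad \sum_iu_i\rho_i=-t.
$$
Take $y_{ia}=u_i$. Terms of $\Xi$ which are independent of $i$ or of $j$ do not contribute to $\Theta(Y)$. Modulo such terms, \eqref{eq:Xi} equals
$$
-\ee_i\ee_j+\frac{(t-1)\ee_i\ee_j+\rho_i\ee_j+\ee_i\rho_j}{s-1}.
$$
Therefore $\Theta(Y)=-t^2(s+t)/(s-1)<0$.

Suppose now that there are at least four runs. Then $s,t\ge2$, and $n\ge5$ because case (3) is excluded. Thus $(s-1)(t-1)\ge2$. Let $\Omega$ be the $S\times T$ matrix with entries $\omega(i,a)$. Let $\Pi_S$ and $\Pi_T$ be the orthogonal projections of $\R^S$ and $\R^T$ onto the vectors with coordinate sum zero, and take
$$
Y=\Pi_S\,\Omega\,\Pi_T.
$$
Interchanging $S$ and $T$ if necessary, we can find $i<a<j<b$ with $i,j\in S$ and $a,b\in T$. For these indices
$$
y_{ia}-y_{ib}-y_{ja}+y_{jb}=\omega(i,a)-\omega(i,b)-\omega(j,a)+\omega(j,b)=-2,
$$
so $Y\ne0$.

All row and column sums of $Y$ vanish. Hence a term of $\Xi$ does not contribute to $\Theta(Y)$ if it is independent of one of the four indices. This removes the last two lines of \eqref{eq:Xi}. Since
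$$
\omega(S\setminus i,T\setminus b)=\omega(S,T)-\omega(i,T)-\omega(S,b)+\omega(i,b),
$$
the numerator in the first line may be replaced by $\omega(i,b)\,\omega(j,a)$. Finally,
$$
\sum_{i,a,j,b}y_{ia}y_{jb}\,\omega(i,b)\,\omega(j,a)
=\tr\big((Y\Omega^{\mathsf T})^2\big)=\tr\big((YY^{\mathsf T})^2\big)>0.
$$
We conclude that
$$
\Theta(Y)=\Big(\frac1{(s-1)(t-1)}-1\Big)\tr\big((YY^{\mathsf T})^2\big)<0.\qedhere
$$
\end{proof}

\section{Dependence on the parameter $q$}\label{sec:q}

In this section $S=\{k\}$ has one element. Then $\Delta=\Delta_1$ consists of the terms of $\per_qA$ which do not contain $a_{kk}$.

\subsection{The subset $\{2\}$}

\begin{theorem}\label{thm:two}
Let $n\ge3$ and $0\le q<1$. The subset $\{2\}$ is $q$-admissible if and only if
$$
q^2+q^3+\cdots+q^{n-1}\le1.
$$
\end{theorem}

\begin{proof}
Put $m=n-2$, so that the condition reads $q^2[m]_q\le1$. Write $\per_qA=\|xv\xi\|^2$, where $x,v\in V$ and $\xi$ is a product of $m$ vectors. By Lemma~\ref{lem:fock},
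$$
\|xv\xi\|^2=|x|^2\|v\xi\|^2+q\,\big\|\ip{x}{v}\xi+q\,v\,l_x\xi\big\|^2.
$$
We expand once more and discard the terms which contain $a_{22}=|v|^2$. This gives
\begin{equation}\label{eq:two}
\begin{split}
\Delta(A)={}&q|x|^2\|l_v\xi\|^2+q|\ip{x}{v}|^2\|\xi\|^2\\
&+2q^2\re\big(\ip{v}{x}\ip{l_v\xi}{l_x\xi}\big)+q^4\|l_vl_x\xi\|^2.
\end{split}
\end{equation}
If $q^2[m]_q\le1$, then $q\|l_x\xi\|\le|x|\,\|\xi\|$ by Lemma~\ref{lem:fock}(4). The third term of \eqref{eq:two} is then at most the sum of the first two in absolute value, and $\Delta(A)\ge0$.

Conversely, suppose that $q^2[m]_q>1$, so that $m\ge2$. Let $e,f$ be orthonormal, let $y_0,y_1,y_2$ be real, and take
$$
x=e+\ee y_0f,\qquad v=\ee^{-1}f,\qquad \xi=(e+\ee y_1f)(e+\ee y_2f)\,e^{m-2}.
$$
Then $\ip{v}{x}=y_0$. As $\ee\to0$ we have
$$
l_x\xi\to[m]_q\,e^{m-1},\qquad l_v\xi\to\al\,e^{m-1},\qquad l_vl_x\xi\to\beta\,e^{m-2},
$$
where
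$$
\al=y_1+qy_2,\qquad \beta=q[m-1]_q\,y_1+(1+q^3[m-2]_q)\,y_2.
$$
These two linear forms have determinant $1-q^2\ne0$. So we can arrange that $\al=1$ and $\beta=0$, and we set $y_0=-q$. Since $\|e^j\|^2=[j]_q!$, the expression \eqref{eq:two} tends to
$$
q\,[m-1]_q!\,\big(1-q^2[m]_q\big)<0.\qedhere
$$
\end{proof}

\begin{example}\label{ex:four}
Let $S=\{2\}$ and
$$
A=\begin{pmatrix}
50&-1&49&49\\ -1&7&2&-1\\ 49&2&50&49\\ 49&-1&49&50
\end{pmatrix}.
$$
The block $A[T]$ has eigenvalues $1,1,148$, and its Schur complement is $7-6=1$. Hence $A$ is positive definite. Summing over the $18$ permutations which move $2$, we obtain
$$
\Delta(A)=12500q-17199q^2-2302q^3+7301q^4-9604q^5+9604q^6.
$$
At $q=9/10$ this equals $-136.268496$.
\end{example}

\subsection{A counterexample for every $q$}
Let $n=7$ and $S=\{4\}$, and put $L=\{1,2,3\}$ and $R=\{5,6,7\}$. Given a real symmetric block $A[T]$, define a symmetric bilinear form on $\R^T$ by
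\begin{equation}\label{eq:B}
B(y,y')=\sum_{\si(4)\ne4}q^{\ell(\si)}\,y_{\si^{-1}(4)}\,y'_{\si(4)}\prod_{i\ne4,\ \si(i)\ne4}a_{i\si(i)}.
\end{equation}
If $a_{i4}=a_{4i}=y_i$ for $i\in T$, then $\Delta_1(A)=B(y,y)$.

For $y\in\R^T$ define $y^*$ by $y^*_i=y_{8-i}$. Both blocks $A[T]$ used below are invariant under $i\mapsto8-i$. Conjugation by this permutation preserves $\ell$, and therefore
\begin{equation}\label{eq:diff}
B(y-y^*,y-y^*)=2B(y,y)-2B(y,y^*).
\end{equation}

\begin{lemma}\label{lem:large}
Let all entries of $A[T]$ be $1$. Let $y$ be supported on $L$, with $(y_1,y_2,y_3)=(q^3,-q-q^2,1)$, and put $\al=(1-q^2)(1-q^3)$. Then
$$
B(y,y)=q\,\al^2\,[2]_q^2\,[3]_q,\qquad B(y,y^*)=q^2\al^2\,[2]_q^2\,[3]_q^2.
$$
\end{lemma}

\begin{proof}
In both sums \eqref{eq:B} we have $4\in\si(L)$. Group together the six permutations which differ only in the order of their first three values. If $4$ is the smallest of these values, the sum over the group is a multiple of
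$$
y_1+qy_2+q^2y_3=0.
$$
If $4$ is the middle value, the sum is a multiple of
$$
(q+q^2)y_1+(1+q^3)y_2+(q+q^2)y_3=0.
$$
So we may restrict to $\si(L)\subseteq L\cup\{4\}$. Write $i=\si^{-1}(4)$ and $j=\si(4)$, and note that
$$
\sum_{i\in L}q^{3-i}y_i=\sum_{j\in R}q^{j-5}y^*_j=\al.
$$

In $B(y,y)$ we have $j\in L$, so $\si$ preserves $R$. Its length is $(3-i)+(3-j)+1$ plus the numbers of inversions on $L\setminus i$ and on $R$. Thus $B(y,y)=q\al^2[2]_q\,[3]_q!$.

In $B(y,y^*)$ we have $j\in R$, so there is a unique $p\in R$ such that $r=\si(p)$ lies in $L$. The length of $\si$ is
$$
(3-i)+(j-5)+(3-r)+(p-5)+2
$$
plus the numbers of inversions on $L\setminus i$ and on $R\setminus p$. Summing over $i,j,r,p$ and over these two bijections gives $q^2\al^2[3]_q^2[2]_q^2$.
\end{proof}

For the second block assume that $q>0$, and put $\gamma=-[3]_q/q^2$. Define
$$
x_2=x_3=x_5=x_6=\tfrac12,\qquad x_1=x_7=\tfrac12+\gamma.
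$$
Let $A[T]$ be the Gram matrix of the vectors $(1,\delta x_i)$ for $i\in L$ and $(\delta x_j,1)$ for $j\in R$. Its rows $2$ and $3$ are equal, and so are its rows $5$ and $6$. The entries within $L$ and within $R$ are $1+O(\delta^2)$, while
$$
a_{ij}=a_{ji}=\delta(x_i+x_j)\qquad\text{for } i\in L,\ j\in R.
$$

\begin{lemma}\label{lem:small}
Let $y$ be supported on $L$, with $(y_1,y_2,y_3)=(0,1,-q)$. For the above block we have, as $\delta\to0$,
\begin{align*}
B(y,y)&=O(\delta^4),\\
B(y,y^*)&=q^4(1-q^2)^2\,[2]_q\,[3]_q^2\,(1-q-q^2)\,\delta^3+O(\delta^5).
\end{align*}
\end{lemma}

\begin{proof}
Denote by $W(\si)$ the product of $q^{\ell(\si)}$ and the matrix entries in \eqref{eq:B}. In both sums, one of $\si(2),\si(3)$ equals $4$. Pair $\si$ with the permutation obtained by interchanging these two values; the matrix entries are unaffected. If the other value lies in $L$, the pair contributes a multiple of $y_3+qy_2=0$. If it lies in $R$, the pair gives the factor $y_2+qy_3=1-q^2$ in front of its member with $\si(2)=4$.

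The set $\{\si\mid\si(2)=4,\ \si(3)\in R\}$ is stable under interchanging the values $2,3$, and under interchanging the values $5,6$. So the same pairing can be applied to $\si^{-1}$. We obtain
$$
B(y,y)=(1-q^2)^2\sum_{\si\in\mathcal X}W(\si),\qquad
B(y,y^*)=(1-q^2)^2\sum_{\si\in\mathcal Y}W(\si),
$$
where
\begin{align*}
\mathcal X&=\{\si\mid \si(2)=4,\ \si(3)\in R,\ \si(4)=2,\ \si^{-1}(3)\in R\},\\
\mathcal Y&=\{\si\mid \si(2)=4,\ \si(3)\in R,\ \si(4)=6,\ \si^{-1}(5)\in L\}.
\end{align*}

Let $\si\in\mathcal X$. If $\si(1)\in R$, then $W(\si)$ contains four entries between $L$ and $R$ and is $O(\delta^4)$. Otherwise $\si(1)=1$, and there are two such entries. Fix the relative order of $\si(5),\si(6),\si(7)$, and let $j=\si(3)$ run over $R$. Then $\si^{-1}(3)$ and $\ell(\si)-j$ do not depend on $j$. Up to $O(\delta^4)$, these three terms therefore sum to a multiple of
$$
\sum_{j\in R}q^{j-5}(x_3+x_j)=[3]_q+q^2\gamma=0.
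$$
This proves the first assertion.

Let $\si\in\mathcal Y$. If $\si(1)\in R$, then $W(\si)=O(\delta^5)$. Otherwise $\si(1)=r\in L$ and $\si(3)=5$. Then $\si(p)=7$ for some $p\in R$, and $\si$ restricts to a bijection $\tau\colon R\setminus p\to L\setminus r$. Its length is $6+(r-1)+(7-p)+\ell(\tau)$, where $\ell(\tau)$ is $0$ or $1$ according as $\tau$ is increasing or decreasing. Since $x_3+x_5=1$, the sum over $\mathcal Y$ equals $q^6N\delta^3+O(\delta^5)$, where
$$
N=\sum_{r,p,\tau}q^{(r-1)+(7-p)+\ell(\tau)}\prod_{j\in R\setminus p}(x_j+x_{\tau(j)}).
$$

We expand $N$ in powers of $\gamma$. The constant term is $[2]_q[3]_q^2$. The indices $1$ and $7$ occur when $r\ne1$ and $p\ne7$, respectively, and each contributes $q[2]_q^2[3]_q\gamma$. A term $\gamma^2$ arises when both occur in different factors, that is, when $r\ne1$, $p\ne7$ and $\tau$ is increasing. Hence
$$
N=[2]_q[3]_q^2+2q[2]_q^2[3]_q\,\gamma+q^2[2]_q^2\,\gamma^2
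=q^{-2}\,[2]_q\,[3]_q^2\,(1-q-q^2).
$$
This proves the second assertion.
\end{proof}

\begin{theorem}\label{thm:allq}
Let $0<q<1$, $n\ge7$ and $4\le k\le n-3$. Then \eqref{eq:BL} fails for $S=\{k\}$ and some real symmetric positive definite matrix of order $n$. Consequently, the conjecture of Bapat and Lal holds at a given $q\in[0,1]$ if and only if $q=0$ or $q=1$.
\end{theorem}

\begin{proof}
Passing from $A$ to $I_{k-4}\oplus A\oplus I_{n-k-3}$, and from $\{4\}$ to $\{k\}$, does not change $\Delta$. So we may assume that $n=7$ and $k=4$.

If $q+q^2\ge1$, then $q[3]_q>1$, and \eqref{eq:diff} is negative for the data of Lemma~\ref{lem:large}. If $q+q^2<1$, then \eqref{eq:diff} is negative for the data of Lemma~\ref{lem:small} and small $\delta>0$. In either case $A[T]$ is positive semidefinite. Complete it to a symmetric matrix $A$ by setting $a_{44}=1$ and $a_{i4}=y_i-y_i^*$ for $i\in T$. Then $\Delta_1(A)<0$, and Lemma~\ref{lem:linear} gives the required matrix.

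Finally, \eqref{eq:BL} is an equality at $q=0$, and at $q=1$ it is Lieb's inequality.
\end{proof}

\begin{remark}
Proposition~\ref{prop:Lal} and Theorems~\ref{thm:two} and \ref{thm:allq}, together with the symmetry $i\mapsto n+1-i$, determine all $q$ for which $\{k\}$ is $q$-admissible, provided that $k\notin\{3,n-2\}$. We have not determined the exact range of $q$ for these two values of $k$, nor for larger subsets which are not admissible.
\end{remark}

\end{document}
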